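# A short proof of the existence of link invariants of Conway type

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The aim of this note is to give a short proof of the theorem of Przytycki and Traczyk [P-T] that every Conway algebra yields an invariant of oriented tame links.

As usual, $L_+$, $L_-$ and $L_0$ denote oriented diagrams which agree outside a small disc. Inside it they have, respectively, a positive crossing, a negative crossing and the oriented smoothing. Either sign convention may be used. A *Conway algebra* is a set $\mathcal A$ with elements $a_1,a_2,\dots$ and binary operations $|$ and $*$ such that

$$
\begin{array}{ll}
1.1\qquad & a_n\,|\,a_{n+1}=a_n,\\
1.2 & a_n*a_{n+1}=a_n,\\
1.3 & (a|b)\,|\,(c|d)=(a|c)\,|\,(b|d),\\
1.4 & (a|b)*(c|d)=(a*c)\,|\,(b*d),\\
1.5 & (a*b)*(c*d)=(a*c)*(b*d),\\
1.6 & (a|b)*b=a,\\
1.7 & (a*b)\,|\,b=a.
\end{array}
$$

**Theorem 1.8** ([P-T]). Let $\mathcal A$ be a Conway algebra. There is exactly one function $L\mapsto w_L$ from isotopy classes of oriented links to $\mathcal A$ such that

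1. $w_{T_n}=a_n$, where $T_n$ is the trivial link of $n$ components,
2. $w_{L_+}=w_{L_-}\,|\,w_{L_0}$,
3. $w_{L_-}=w_{L_+}*w_{L_0}$.

**Example 1.9.** Take $\mathcal A=\mathbb Z[x^{\pm1},y^{\pm1}]$, $a_n=(x+y)^{n-1}$, $a|b=(b-ya)/x$ and $a*b=(b-xa)/y$. The resulting invariant is the HOMFLYPT polynomial [FYHLMO], [P-T].

To compute $w$ one orders the components of a diagram, chooses base points, and switches crossings until the diagram is untangled (descending). In [P-T] this idea is credited to Ball and Mehta [B-M]. The hard point is to show that the order of the components does not matter.

Przytycki and Traczyk do this in two stages. Inside an induction on the number of crossings they prove, move by move, invariance under the Reidemeister moves which respect the bound on that number. Then they show that a suitable untangled diagram can be simplified without ever adding a crossing. This is their Lemma 2.14, whose proof by innermost 2-gons and empty 3-gons occupies an appendix.

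Our proof needs neither stage. Suppose that two components $A$ and $B$ are to be interchanged.

- If $A$ crosses itself, we cut it into two arcs and put one above $B$ and the other below. One order of the components lets us discard the upper arc, and the other order lets us discard the lower arc. Either way a smaller untangled diagram remains.
- If $A$ is a simple closed curve, we pass it through $B$ one crossing at a time. The contributions of consecutive crossings cancel.

Reidemeister moves play no part in the induction. The lemma which lets us discard an arc gives invariance under all three of them at the end.

The proof is in §2. It quotes only the Jordan curve theorem and Reidemeister's theorem [R]: two diagrams represent isotopic oriented links if and only if they are related by plane isotopies and Reidemeister moves. In §3 we treat partially defined operations, and §4 contains further comparison with earlier work.

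## 2. Proof of the Main Theorem

Diagrams are oriented and are considered up to isotopy of the plane. We write $cr(D)$ for the number of crossings of $D$. For a crossing $p$, let $S_pD$ and $E_pD$ be the diagrams obtained by switching and by smoothing $p$, and let $\operatorname{sgn}p$ be its sign in $D$.

Write $\diamond_+$ for $|$ and $\diamond_-$ for $*$. The axioms then say that, for all signs $\varepsilon$ and $\delta$,

$$a_n\diamond_\varepsilon a_{n+1}=a_n,\tag{2.1}$$

$$(t\diamond_\delta u)\diamond_\varepsilon(v\diamond_\delta z)=(t\diamond_\varepsilon v)\diamond_\delta(u\diamond_\varepsilon z),\tag{2.2}$$

$$(t\diamond_{-\varepsilon}u)\diamond_\varepsilon u=t.\tag{2.3}$$

**Definition 2.4.** A *route* on a diagram of $n$ components is a sequence $b=(b_1,\dots,b_n)$ of base points, one on each component and none at a crossing. To follow the route, go once around the first component from $b_1$, then around the second from $b_2$, and so on. A crossing is *good* if it is first visited along its upper strand, and *bad* otherwise. The diagram is *$b$-untangled* if it has no bad crossing, and *untangled* if it is $b$-untangled for some $b$.

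**Proposition 2.5.** There is a function $w$ from diagrams to $\mathcal A$ such that

$$w(U)=a_n\quad\text{for every untangled diagram } U \text{ of } n \text{ components},\tag{2.6}$$

$$w(D)=w(S_pD)\diamond_{\operatorname{sgn}p}w(E_pD)\quad\text{for every crossing } p \text{ of every diagram } D.\tag{2.7}$$

We construct $w$ by induction on the number of crossings. On diagrams without crossings it is given by 2.6. Let $k\geqslant1$. Our Main Inductive Hypothesis (M.I.H.) is that $w$ is defined on diagrams with fewer than $k$ crossings and satisfies 2.6 and 2.7 there.

### Conway Relations for $w_b$

Let $D$ be a diagram of $n$ components with $cr(D)\leqslant k$, and let $b$ be a route on it. We define $w_b(D)$ by induction on the number of bad crossings. If there are none, put $w_b(D)=a_n$. Otherwise choose a bad crossing $p$ and put

$$w_b(D)=w_b(S_pD)\diamond_{\operatorname{sgn}p}w(E_pD).\tag{2.8}$$

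**Lemma 2.9.** The value $w_b(D)$ does not depend on the choice of $p$, and 2.8 holds at good crossings too. If $cr(D)<k$, then $w_b(D)=w(D)$.

*Proof.* We use induction on the number of bad crossings. Let $p$ and $q$ be distinct bad crossings, of signs $\varepsilon$ and $\delta$, and put

$$t=w_b(S_pS_qD),\quad u=w(S_pE_qD),\quad v=w(E_pS_qD),\quad z=w(E_pE_qD).$$

Choose $p$ in 2.8 and expand both terms at $q$, the first by the inductive hypothesis and the second by M.I.H. The result is the left side of 2.2. Choosing $q$ and expanding at $p$ gives the right side. Thus $w_b(D)$ is well defined.

If $p$ is good and has sign $\varepsilon$, then it is bad in $S_pD$. So $w_b(S_pD)=w_b(D)\diamond_{-\varepsilon}w(E_pD)$, and 2.8 follows by 2.3. Finally, on diagrams with fewer than $k$ crossings, $w$ obeys the recursion defining $w_b$, by M.I.H. ∎

### Replacing an Arc

An *arc* is the part of a component running from one point to another, neither of them a crossing. It may cross itself. When an arc is replaced by another, the crossings which do not lie on it are left as they are.

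**Lemma 2.10.** Let $D$ and $D'$ have at most $k$ crossings and the same base points $b$. Suppose that $D'$ is obtained from $D$ by replacing an arc which begins (resp. ends) at $b_i$ by another arc with the same ends. Suppose also that in neither diagram does a bad crossing lie on the arc in question or on a component preceding (resp. following) the $i$-th. Then $w_b(D)=w_b(D')$.

*Proof.* In each diagram the arc and the components just mentioned form an initial (resp. final) part $P$ of the route. The remaining part $Q$ is common to $D$ and $D'$. Every bad crossing is a crossing of $Q$ with itself, so the two diagrams have the same bad crossings.

We use induction on $cr(D)$ and, for fixed $cr(D)$, on the number of bad crossings. If there are none, both values are $a_n$. Otherwise let $p$ be bad. By induction, $w_b(S_pD)=w_b(S_pD')$.

Smoothing $p$ alters only $Q$. Choose a common route $c$ for $E_pD$ and $E_pD'$ by keeping $b_1,\dots,b_i$ as the first base points (resp. $b_i,\dots,b_n$ as the last), and by ordering and basing the other components arbitrarily. This route still begins (resp. ends) with $P$, so all crossings on $P$ are still good. By induction $w_c(E_pD)=w_c(E_pD')$, which by Lemma 2.9 means that $w(E_pD)=w(E_pD')$. Now apply 2.8. ∎

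### Changing Base Points

Fix a projection with $k$ crossings and $n$ components. For routes $b$ and $c$ on it, write $b\sim c$ if $w_b$ and $w_c$ agree on all diagrams with this projection. These diagrams are obtained from one another by switches. Since 2.8 holds at every crossing, and its term $w(E_pD)$ does not involve the route, we have:

**2.11.** *If $w_b$ and $w_c$ agree on one diagram with the given projection, then $b\sim c$.*

Let $c$ be obtained from $b$ by pushing one base point forward through a crossing $p$, and let $U$ be the $c$-untangled diagram. If $p$ involves two different components, then $U$ is also $b$-untangled, and $w_b(U)=a_n=w_c(U)$.

If $p$ is a self-crossing, then $S_pU$ is $b$-untangled. Smoothing $p$ splits its component into two loops, which $c$ runs through one after the other. List them in that order in place of the old component, and base each just after $p$. This shows that $E_pU$ is untangled. By 2.8, M.I.H. and 2.1,

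$$w_b(U)=a_n\diamond_{\operatorname{sgn}p}a_{n+1}=a_n=w_c(U).$$

By 2.11, any two routes with the same order of components are therefore equivalent.

### Independence of the Order of Components

Let a component $A$ immediately precede a component $B$ in the route $b$, and let $c$ be obtained by interchanging them. We show that $b\sim c$.

**Case 1: $A$ has a self-crossing $p$.** Take points $x$ and $y$ close to $p$, one on each of the two branches entering $p$. These branches are adjacent, so $x$ and $y$ are joined by a short simple arc $\gamma$ which meets the projection only at its ends. By the previous step we may take $x$ as the base point of $A$ in both routes.

The component $A$ consists of an arc $\alpha$ from $x$ to $y$ and an arc $\beta$ from $y$ to $x$. Both pass through $p$. Let $F$ be the diagram in which every crossing is first visited along its upper strand when the pieces are traversed in the order

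$$\dots,\ \alpha,\ B,\ \beta,\ \dots$$

Here the dots stand for the other components, in the places they have in $b$ and $c$. The bad crossings of $F$ are as follows.

| Route | Order of travel | Bad crossings of $F$ |
|---|---|---|
| $b$ | $\dots,\alpha,\beta,B,\dots$ | those between $\beta$ and $B$ |
| $c$ | $\dots,B,\alpha,\beta,\dots$ | those between $\alpha$ and $B$ |

Let $F'$ be obtained from $F$ by replacing $\alpha$ with $\gamma$, and $F''$ by replacing $\beta$ with $\gamma$, suitably oriented. Both have lost the crossing $p$ and gained none. By the table, $F'$ is $c$-untangled and $F''$ is $b$-untangled. Hence $w(F')=w(F'')=a_n$ by M.I.H.

The table also shows that Lemma 2.10 applies to the route $b$ and the arc $\alpha$, which begins at $x$. Likewise it applies to the route $c$ and the arc $\beta$, which ends at $x$. Together with Lemma 2.9 this gives

$$w_b(F)=w_b(F')=w(F')=a_n,\qquad w_c(F)=w_c(F'')=w(F'')=a_n.$$

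So $b\sim c$ by 2.11.

**Case 2: $A$ is a simple closed curve.** Let $p_1,\dots,p_m$ ($m\geqslant0$) be the crossings between $A$ and $B$, in the order in which they occur along $B$ from its base point. Let $U_0$ be the $b$-untangled diagram and put $U_j=S_{p_j}U_{j-1}$. In $U_j$ the component $B$ is above $A$ at $p_1,\dots,p_j$ and below it at $p_{j+1},\dots,p_m$. In particular, $U_m$ is $c$-untangled.

Smoothing $p_j$ in $U_j$ merges $A$ and $B$. Give the new component their place in the order and the base point of $B$. It is then traversed as follows: along $B$ up to $p_j$, once around $A$, and along the rest of $B$. So $p_1,\dots,p_{j-1}$ are first visited on $B$, and $p_{j+1},\dots,p_m$ are first visited on $A$. All these crossings are good. Since $A$ has no self-crossings, the two visits to any other crossing come in the same order as for $b$, so the other crossings are good as well.

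Thus $E_{p_j}U_j$ is untangled and has $n-1$ components. By 2.8 and M.I.H.,

$$w_b(U_j)=w_b(U_{j-1})\diamond_{\varepsilon_j}a_{n-1},$$

where $\varepsilon_j$ is the sign of $p_j$ when $B$ is above $A$. By the Jordan curve theorem, $B$ alternately enters and leaves the region bounded by $A$. Hence $m$ is even and the signs $\varepsilon_j$ alternate. By 2.3 the steps cancel in pairs, and

$$w_b(U_m)=w_b(U_0)=a_n=w_c(U_m).$$

So $b\sim c$ by 2.11.

Interchanges of neighbours generate all permutations, so $w_b(D)$ does not depend on $b$ at all. For $cr(D)=k$ we define $w(D)$ to be this common value. It satisfies 2.6 by the definition of $w_b$, and 2.7 by Lemma 2.9. This completes the induction and proves Proposition 2.5. ∎

### Isotopy Invariance and Uniqueness

Call an arc an *overpass* if it has no self-crossings and is the upper strand at every crossing on it. Then *$w$ does not change when an overpass is replaced by another overpass with the same ends.* To see this, put $b_1$ at the beginning of the overpass and apply Lemma 2.10 with $i=1$ and $k$ large.

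Up to plane isotopy, every Reidemeister move is such a replacement. In a move of the second or third type, replace the top strand. To remove a kink, take a short piece of the upper strand at its crossing, and replace it by a crossing-free arc running along the outside of the loop. Thus $w$ is an invariant of oriented links. Condition (1) of the theorem follows from 2.6, and conditions (2) and (3) are 2.7.

For uniqueness, recall that an untangled diagram represents a trivial link. Indeed, lift it so that the height decreases along the route, and close each component by a vertical segment over its base point. The components then lie in disjoint horizontal slabs, and each bounds a disc swept out by horizontal segments. So any invariant satisfying (1)–(3) satisfies 2.6 and 2.7. These determine it, by induction on the number of crossings and then on the number of bad crossings for a chosen route. Theorem 1.8 is proved. ∎

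## 3. Quasi-algebras

In a *quasi Conway algebra* the operations are only partially defined, and each of 1.1–1.7 is required when both of its sides make sense. A *resolving tree* of $D$ is a finite binary tree of diagrams with root $D$, in which each inner vertex $K$ has children $S_pK$ and $E_pK$ for some $p$, and each leaf represents a trivial link. Give a leaf of $n$ components the value $a_n$ and compute towards the root by 2.7. The quasi-algebra is *geometrically sufficient* if this computation can be carried out for every resolving tree.

**Theorem 3.1** ([P-T, Theorem 3.8]). Theorem 1.8 holds for every geometrically sufficient quasi Conway algebra.

*Proof.* Add to M.I.H. the statement that $w(D)$ is the root value of some resolving tree of $D$. By 2.8 the same is then true of $w_b(D)$. Every expression to which an axiom was applied in §2 arises by resolving a diagram once or twice and inserting such values. It is therefore the root value of a resolving tree, and so it is defined. The rest of the proof is unchanged. ∎

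## 4. Final remarks and problems

**Remark 4.1.** The induction uses the global topology of the plane only once, for the alternation of signs in Case 2. Some such input is necessary. On a torus, take two simple closed curves crossing once. Both diagrams with this projection are untangled, so 2.6 and 2.7 would force $a_2|a_1=a_2$. This fails in Example 1.9.

**Remark 4.2.** The induction on crossings, the functions $w_b$, the use of 2.2 in Lemma 2.9 and the change of base points come from [P-T], with changes of presentation only. Lickorish and Millett [L-M] and Hoste [H] independently used the same inductive plan for the polynomial. Moving an overpass is a classical operation on diagrams, and the notation $S_p$, $E_p$ is Kauffman's [K].

The contribution of this note is the two-sided Lemma 2.10 and its use, through Cases 1 and 2, to interchange components. We know of no earlier occurrence of this argument. It replaces both the case analysis of Reidemeister moves and the simplification of diagrams by innermost loops and 2-gons, which appear in [P-T] and [L-M] and in the later accounts [L, Chapter 15] and [P].

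**Remark 4.3.** The polynomial of Example 1.9 can also be constructed from a trace on Hecke algebras together with the theorems of Alexander and Markov [FYHLMO], [J], or from solutions of the Yang–Baxter equation [T]. Those constructions are linear, and a further argument is needed to reach an arbitrary Conway algebra. On the relation between the two settings see Sikora [S], who showed that Conway algebras distinguish no more links than the polynomial does. None of these results is used above.

**Problem 4.4.** For the Kauffman polynomial [K] one must also show independence of the direction in which each component is traversed. Can the argument of §2 be adapted to give an equally short construction of that invariant?
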